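\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Line}{{\mathbb P}^1}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[Functions sharing an infinite set]{Polynomials and rational functions sharing an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A question of Yang from the 1970's led to the study of the equation
$f^{-1}(K_1)=g^{-1}(K_2)$.  Its solutions are known when $f,g$ are
polynomials and $K_1,K_2$ are infinite compact sets, but the problem has
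remained open both for noncompact sets and for rational functions.
We solve it for polynomials and all infinite sets which are not dense.
We also solve it for infinite compact sets $K_1,K_2\subset\C$ when $f$ and
$g$ are rational functions, or meromorphic functions on any compact Riemann
surface, whose polar divisors are proportional.
\end{abstract}

\maketitle


\section{Introduction}
In the 1970's, Yang \cite{Yang} asked whether a complex polynomial is
determined up to sign by its degree and its preimage of $\{-1,1\}$.  The
answer is yes \cite{OPZ,P96}, and the question grew into the problem of
describing all solutions of
\[
f^{-1}(K_1)=g^{-1}(K_2)=K.
\]
When this equation holds for some $K_1,K_2\subseteq\Line$, we say that $f$
and $g$ \emph{share} the set $K$.  Following work of Dinh \cite{D1,D2} on
the case $K_1=K_2$, Pakovich \cite{P08} proved that two nonconstant
polynomials share an infinite compact subset of $\C$ if and only if
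$A\circ f=B\circ g$ for some nonconstant polynomials $A,B$.  The latter
equation was solved by Ritt \cite{Ritt}.  Pakovich's theorem yields, among
other things, the classifications of commuting polynomials and of
polynomials with a common Julia set.

Much less is known once either hypothesis is relaxed.  The theorem is false
for noncompact sets, since $z^2$ and $(z+1)^2$ share $\Z$.  For infinite
discrete sets with $K_1=K_2$, Pakovich \cite{P25a} showed that the two
polynomials must have the same degree.  For rational functions the problem
is described in \cite{P25a,P25b} as largely unresolved, even for compact
sets.  The known results concern infinitely many finite sets
\cite{Bellaiche}, the preimage of a segment under Belyi functions
\cite{P25c}, and sets contained in a finitely generated field \cite{P25b}.

In this paper we remove the compactness hypothesis for polynomials, and we
solve the compact problem for functions with proportional poles.  Any point
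lies in a countable shared set, obtained by repeatedly adjoining fibers of
$f$ and $g$, so some condition on $K$ is needed.  We require only that $K$
be infinite and not dense.  Let $D_n$ be the Dickson polynomial, so that
$D_n(z+1/z)=z^n+1/z^n$.  Our result for polynomials is as follows:

\begin{thm}\label{poly}
Two nonconstant polynomials $f,g\in\C[z]$ share an infinite set which is not
dense if and only if, after possibly interchanging $f$ and $g$, we have
\[
f=\mu_1\circ f_0\circ h\quad\text{and}\quad g=\mu_2\circ g_0\circ h
\]
with $h,\mu_1,\mu_2\in\C[z]$ and $\mu_1,\mu_2$ linear, where $(f_0,g_0)$ is
one of the following pairs (in which $p\in\C[z]$ is nonzero, and $r\ge 0$ is
coprime to $n\ge 1$):
\begin{enumerate}
\item[(\thethm.1)] $(z^r p(z^n),\ z^n)$;
\item[(\thethm.2)] $(D_m,\ D_n)$, where $\gcd(m,n)=1$;
\item[(\thethm.3)] $((z^r p(z^n)-1)^k,\ z^n)$, where $k,n\ge 2$ and
$\lcm(k,n)\in\{2,3,4,6\}$;
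\item[(\thethm.4)] $(D_m(z)^3,\ D_4(z))$, where $m\ge 3$ is odd.
\end{enumerate}
\end{thm}

The first two cases are Ritt's.  The last two come from discrete groups of
motions of the plane: for instance, the polynomials in (\ref{poly}.4) share
the set where $D_m(z)^2/2\in\Z[\exp(2\pi i/3)]$.  These examples are not new
in substance.  Each pair on the list satisfies an equation
$F\circ f=G\circ g$ with $F,G$ nonconstant and meromorphic on $\C$, and that
equation was solved by Lysenko \cite{Lysenko}.  The content of
Theorem~\ref{poly} is that an arbitrary shared set, with no regularity at
all, produces no further examples.  In Yang's setting of equal degrees we
obtain:

\begin{cor}\label{equal}
Suppose that nonconstant polynomials $f,g$ of the same degree share an
infinite set which is not dense.  Then either $f=\mu_1\circ g$, or
$f=\mu_1\circ(z-1)^k\circ h$ and $g=\mu_2\circ z^k\circ h$, where
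$\mu_1,\mu_2$ are linear, $h\in\C[z]$, and $k\in\{2,3,4,6\}$.
\end{cor}

Now let $f,g$ be meromorphic functions of degrees $d,e\ge 1$ on a compact
connected Riemann surface $X$.  We say they have \emph{proportional poles}
if their polar divisors satisfy $e\cdot(f)_\infty=d\cdot(g)_\infty$.  Then
$f^e/g^d$ is finite and nonzero at every pole of $f$.  If moreover its
absolute value is the same at all these poles, we say that $f$ and $g$ are
\emph{balanced}.  Any two nonconstant polynomials are balanced, as are any
two nonconstant Laurent polynomials which are real on the unit circle.  We
deduce Theorem~\ref{poly} from the following result, which also describes
the shared sets.

\begin{thm}\label{main}
If $f$ and $g$ are balanced, then the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ and $g$ share an infinite set which is not dense in $X$;
\item[(b)] $f$ and $g$ share a measurable set such that both it and its
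complement have positive area;
\item[(c)] there are $A,B\in\C[z]$ and a nonconstant meromorphic function
$t$ on $X$ satisfying one of the conditions below.
\end{enumerate}
\begin{enumerate}
\item[(\thethm.1)] $A\circ f=B\circ g=t$;
\item[(\thethm.2)] $A\circ f=t^k$ and $B\circ g=(t+1)^\ell$, where
$k,\ell\ge 2$ and $\lcm(k,\ell)\in\{2,3,4,6\}$;
\item[(\thethm.3)] $A\circ f=t+1/t$ and $B\circ g=\lambda t+1/(\lambda t)$,
where $|\lambda|=1$ and $\lambda$ is not a root of unity.
\end{enumerate}
Moreover, these data can be chosen so that the shared sets are precisely the
sets $t^{-1}(L)$ with $L\subseteq\Line$ invariant under a group $\Lambda$.
In the three cases, respectively, $\Lambda$ is trivial, is generated by the
rotations of order $k$ about $0$ and of order $\ell$ about $-1$, and is
generated by $1/z$ and $1/(\lambda^2z)$.
\end{thm}

For compact sets we do not need the functions to be balanced.  Our extension
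of Pakovich's theorem is:

\begin{thm}\label{compact}
Suppose $f$ and $g$ have proportional poles.  There are infinite compact
sets $K_1,K_2\subset\C$ with $f^{-1}(K_1)=g^{-1}(K_2)$ if and only if
\emph{(\ref{main}.1)} or \emph{(\ref{main}.3)} holds.  In this case the
shared sets are as described in Theorem~\ref{main}.
\end{thm}

Case (\ref{main}.3) has no polynomial counterpart.  For Laurent polynomials,
the decomposition theory of Pakovich \cite{P09} and Zieve \cite{Zieve} turns
Theorem~\ref{compact} into an explicit list:

\begin{cor}\label{laurent}
Let $f,g\in\C[z,1/z]$ have proportional poles, with poles at both $0$ and
$\infty$.  They share an infinite compact subset of\/ $\C^*$ if and only if,
after possibly interchanging them, $f=\mu_1\circ f_0\circ h$ and
$g=\mu_2\circ g_0\circ h$ with $\mu_1,\mu_2\in\C[z]$ linear and
$h\in\C(z)$, where $(f_0,g_0)$ is \emph{(\ref{poly}.1)},
\emph{(\ref{poly}.2)}, or one of the following:
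\begin{enumerate}
\item[(\thethm.1)] $((z-1/z)\,p(z+1/z),\ z+1/z)$, where $p\in\C[z]$ is
nonzero;
\item[(\thethm.2)] $\bigl(z^2+2z+\frac1z-\frac1{4z^2},\
\frac13((z+1-\frac1{2z})^3+4)\bigr)$;
\item[(\thethm.3)] $(z^m+z^{-m},\ (\lambda z)^n+(\lambda z)^{-n})$, where
$m,n\ge1$ and $|\lambda|=1$.
\end{enumerate}
\end{cor}

We do not treat arbitrary pairs of rational functions.  In fact, examples in
Section~\ref{sec-examples} show that neither Theorem~\ref{main} nor
Theorem~\ref{compact} remains true without its hypothesis on the poles.

The proof in \cite{P08} rests on the uniqueness of the polynomial of least
deviation on $K$.  There is no such polynomial for an unbounded set, and for
functions with several poles there is no single leading coefficient to
normalize.  We work instead with a group $\Gamma$ of germs which permute the
fibers of $f$ and $g$ near the poles.  For a single pole this is the group
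studied by Lysenko \cite{Lysenko}.  When $\Gamma$ is virtually abelian we
construct $t$ by means of Trofimov's theorem on graphs of polynomial growth
\cite{Trofimov}.  For Theorem~\ref{compact} we show that $\Gamma$ is
abelian, by an asymptotic form of the averaging argument of
\cite{OPZ,P96,P08}.  For Theorem~\ref{main}, if $\Gamma$ is not virtually
abelian then the method of Shcherbakov \cite{Shcherbakov} and Nakai
\cite{Nakai} shows that a closed shared set is bounded by analytic arcs near
the poles.  We rule out such sets by a global argument with harmonic measure.

The paper is organized as follows.  We define $\Gamma$ in
Section~\ref{sec-prelim}, and treat the virtually abelian case in
Section~\ref{sec-abelian}.  Sections~\ref{sec-compact} and \ref{sec-dense}
deal with shared sets which avoid the poles and which accumulate at the
poles, respectively.  Section~\ref{sec-proofs} contains the proofs of the
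results above, followed by the examples.


\section{Preliminary reductions}\label{sec-prelim}

Until Section~\ref{sec-proofs}, we assume that $f$ and $g$ have proportional
poles, and we write $S$ for their common set of poles.  A set is shared
precisely when it is a union of fibers of $f$ and also a union of fibers of
$g$.  Thus $S$ is shared, and so are unions and complements of shared sets.
Since $f$ and $g$ are continuous and open, the closure, interior and
boundary of a shared set are shared.

Let $\Diff(\C,0)$ be the group of invertible holomorphic germs fixing $0$.
Let $d_s$ and $e_s$ be the orders of the poles of $f$ and $g$ at $s\in S$.
Put $M=\lcm_s(d_s)$ and $N=Me/d$, so that $N=e_sM/d_s$ for every $s$.
Choose holomorphic germs $\pi_s\colon(\C,0)\to(X,s)$, of local degree
$M/d_s$, and germs $\phi_s\in\Diff(\C,0)$, such that
\[
f\circ\pi_s(z)=z^{-M}\quad\text{and}\quad g\circ\pi_s(z)=\phi_s(z)^{-N}.
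\]
Let $\Gamma$ be the subgroup of $\Diff(\C,0)$ generated by the germs
\[
\omega z\quad(\omega^M=1)\qquad\text{and}\qquad
\gamma_{s',s,\eta}:=\phi_{s'}^{-1}\circ\eta\phi_s\quad(s,s'\in S,\ \eta^N=1).
\]
This finite generating set is closed under inversion.  We call $\gamma'(0)$
the \emph{multiplier} of $\gamma\in\Gamma$.  The value of $f^e/g^d$ at $s$
is $\phi_s'(0)^{Nd}$.  Hence if $f$ and $g$ are balanced then $|\phi_s'(0)|$
is independent of $s$, and all multipliers have absolute value $1$.

For a shared set $K$, put $\wt K=\{z\in\C^*: z^{-M}\in f(K)\}$.  In a fixed
punctured neighborhood of $0$, this set equals $\pi_s^{-1}(K)$ for every $s$.

\begin{lemma}\label{fibers}
For small $z\ne0$, the fiber of $f$ through $\pi_s(z)$ consists of the
points $\pi_{s'}(\omega z)$, and the fiber of $g$ consists of the points
$\pi_{s'}(\gamma_{s',s,\eta}(z))$.  For each $\gamma\in\Gamma$ there is an
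$r_\gamma>0$ such that, for every shared set $K$ and $0<|z|<r_\gamma$, we
have $z\in\wt K$ if and only if $\gamma(z)\in\wt K$.
\end{lemma}

\begin{proof}
Every point of either fiber is close to $S$, so it equals $\pi_{s'}(z')$
with $z'$ small.  Such a point lies in the first fiber exactly when
$z'^M=z^M$, and in the second exactly when $\phi_{s'}(z')^N=\phi_s(z)^N$.
This proves the first assertion.  The second follows for the generators of
$\Gamma$, and hence for their products.
\end{proof}


\section{Pairs with a virtually abelian group}\label{sec-abelian}

In this section we describe $f$, $g$ and all their shared sets when $\Gamma$
has an abelian subgroup of finite index.  We use the following part of the
main result of \cite{Trofimov}.

\begin{prop}[Trofimov]\label{Trof}
Consider a connected, locally finite, vertex-transitive graph in which the
size of a ball is bounded by a polynomial in its radius.  Its vertex set has
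a partition into finite blocks, preserved by all automorphisms, such that
the stabilizer of any block acts on the set of blocks through a finite group.
\end{prop}

We apply this to a version of the generic graph of a correspondence
(cf.\ \cite{Krishnamoorthy}).

\begin{prop}\label{algebraic}
If\/ $\Gamma$ is virtually abelian, then there are $A,B\in\C[z]$ and a
nonconstant $t\in\C(f,g)$ satisfying one of the following:
\begin{enumerate}
\item[(\thethm.1)] $A\circ f=B\circ g=t$;
\item[(\thethm.2)] $A\circ f=t^k$ and $B\circ g=(t+1)^\ell$, where
$k,\ell\ge2$ are the degrees of $t$ over $\C(f)$ and\/ $\C(g)$;
\item[(\thethm.3)] $A\circ f=t+1/t$ and $B\circ g=\lambda t+1/(\lambda t)$,
where $\lambda\in\C^*$ is not a root of unity.
\end{enumerate}
Moreover, with $\Lambda$ defined as in Theorem~\ref{main}, the shared sets
are precisely the sets $t^{-1}(L)$ with $L$ invariant under $\Lambda$.
\end{prop}

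\begin{proof}
Let $F$ be the function field of $X$ and let $\ol F$ be an algebraic
closure.  Put $U=\Gal(\ol F/F)$, $\,U_1=\Gal(\ol F/\C(f))$ and
$U_2=\Gal(\ol F/\C(g))$, and let $G$ be the subgroup of $\Aut(\ol F/\C)$
generated by $U_1$ and $U_2$.  Form the graph whose vertices are the
embeddings $\sigma|_F$ with $\sigma\in G$, two distinct vertices being
adjacent if they agree on $f$ or on $g$.  This graph is connected and
locally finite, and $G$ acts transitively on its vertices.  The stabilizer
of the inclusion $F\subset\ol F$, which we take as base vertex, is $U$.

We claim that the graph has polynomial growth.  Let $\cM$ be an algebraic
closure of the field of meromorphic germs at $0\in\C$.  For $s\in S$ and
$\gamma\in\Gamma$, define $\iota_{s,\gamma}\colon F\to\cM$ by
$h\mapsto h\circ\pi_s\circ\gamma$.  View $\ol F$ as a subfield of $\cM$ by
extending some $\iota_{s,\mathrm{id}}$.  By Lemma~\ref{fibers}, there are
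$d$ distinct embeddings of the form $\iota_{s',\omega\gamma}$, and they
agree with $\iota_{s,\gamma}$ on $f$.  Since $[F:\C(f)]=d$, no other
$\C$-embedding does so.  In the same way, the embeddings which agree with
$\iota_{s,\gamma}$ on $g$ are the $\iota_{s',\gamma'}$ with
$\gamma'=\gamma_{s',s,\eta}\circ\gamma$.  Thus each vertex within distance
$r$ of the base vertex has the form $\iota_{s,\gamma}$, where $\gamma$ is a
product of at most $r$ generators.  Finitely generated virtually abelian
groups have polynomial growth, so the claim follows.

Let $G_0$ be the kernel of the action of $G$ on the blocks given by
Proposition~\ref{Trof}.  Then $G_0$ is normal in $G$, the index
$[U:U\cap G_0]$ is finite, and the $G_0$-orbit of $f$ is finite.  Let $E$ be
the fixed field of $G_0$.

If $K$ is a shared set, then the set of places of $\ol F/\C$ lying over $K$
is preserved by $U_1$ and $U_2$, and hence by $G$.  In particular this holds
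for the set $\cP$ of places over $S$.  Therefore the product of the
$G_0$-conjugates of $f$ is an element of $E$ whose set of poles is exactly
$\cP$, and so $E\ne\C$.  On the other hand, $E$ lies in the fixed field of
$U\cap G_0$, which is a finite extension of $F$.  Thus $E$ is the function
field of a compact Riemann surface $Y$, and $\cP$ is the set of all places
over a finite nonempty set $\Sigma\subset Y$.

The group $G$ acts on $Y$ and preserves $\Sigma$.  Its image $H$ in
$\Aut(Y)$ is generated by the images $H_1$ and $H_2$ of $U_1$ and $U_2$,
which are finite since $U\cap G_0$ has finite index in each $U_i$.  A
function on $Y$ which is fixed by $H_1$ and has no poles outside $\Sigma$ is
a polynomial in $f$, and likewise for $H_2$ and $g$.

First suppose $H$ is finite.  Its fixed field in $E$ lies in
$\C(f)\cap\C(g)$, so by L\"uroth's theorem it equals some $\C(t)$.  All
places in $\cP$ have the same restriction to $\C(f)$, so $\Sigma$ is a
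single $H$-orbit, and we may choose $t$ to have $\Sigma$ as its set of
poles.  This gives (\ref{algebraic}.1).

Now suppose $H$ is infinite.  A hyperbolic Riemann surface of finite type
has only finitely many automorphisms, so $Y\setminus\Sigma$ is $\C$ or
$\C^*$.  If it is $\C$, then $H_1$ and $H_2$ are nontrivial finite groups of
rotations with distinct centers.  Choosing the coordinate $t$ so that the
centers are $0$ and $-1$ gives (\ref{algebraic}.2).  If it is $\C^*$, with
coordinate $u$, then $H$ consists of maps $u\mapsto cu^{\pm1}$.  The maps
$u\mapsto cu$ lying in $H_1$ or $H_2$ generate a finite normal subgroup of
$H$, whose fixed field is some $\C(u^a)$.  Each $H_i$ acts on this field
through a group of order at most $2$.  Since $H$ is infinite, both orders
are $2$.  For a suitable constant multiple $t$ of $u^a$, the two involutions
are $t\mapsto1/t$ and $t\mapsto1/(\lambda^2t)$, where $\lambda$ is not a
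root of unity.  This gives (\ref{algebraic}.3).

In each case $G$ acts on $\C(t)$ through $\Lambda$, and the images of $U_1$
and $U_2$ in $\Lambda$ intersect trivially.  Hence $U_1\cap U_2$ fixes $t$,
so $t\in\C(f,g)$.  Also, $\C(t)$ is the fixed field of a subgroup of $G$.
This subgroup surjects onto the Galois group of the normal closure of
$F/\C(t)$, which is transitive on the places over any given place of
$\C(t)$.  It follows that each shared set $K$ is a union of fibers of $t$,
and that $t(K)$ is $\Lambda$-invariant.  Conversely, if $L$ is
$\Lambda$-invariant then $t^{-1}(L)$ is a union of fibers of $A\circ f$ and
of $B\circ g$, so it is shared.
\end{proof}


\section{Shared sets which avoid the poles}\label{sec-compact}

The goal of this section is the following result.

\begin{prop}\label{bounded}
If $f$ and $g$ share an infinite compact set which is disjoint from $S$,
then $\Gamma$ is abelian.
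\end{prop}

We need two lemmas.  Let $L\subset\C$ be infinite and compact, and let
$n\ge1$.  Among the polynomials of degree at most $n$ which are bounded by
$1$ on $L$, there is one whose coefficient of $y^n$ is positive and as large
as possible.  We call it \emph{extremal} of degree $n$ for $L$.

\begin{lemma}\label{extremal}
Suppose $L\subseteq\{|y|\le\rho\}$, and let $P$ be extremal of degree $n$
for $L$.  If $Q$ is a polynomial of degree at most $n$ which is bounded by
$1$ on $L$, then $|Q(y)|\le3|P(y)|$ for $|y|\ge4\rho$.  In particular, all
roots of $P$ satisfy $|y|<4\rho$.
\end{lemma}

\begin{proof}
Suppose the inequality fails at $y_0$, and put $\tau=P(y_0)/Q(y_0)$, so that
$|\tau|<1/3$.  The polynomial $(P-\tau Q)\cdot y/(y-y_0)$ has degree $n$ and
is bounded by $4/9$ on $L$.  Its leading coefficient is at least $2/3$ that
of $P$ in absolute value, which contradicts extremality.  For the last
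assertion take $Q=1$.
\end{proof}

\begin{lemma}\label{cancel}
Let $j$ run through an infinite set of positive integers, and $i$ through a
finite set.  Let $h_{j,i}$ be holomorphic functions on a disc $\Delta$
centered at $0$, with $h_{j,i}(0)=0$ and $h_{j,i}\to h_i$ uniformly as
$j\to\infty$.  Let $c_{j,i}\in\C$ converge to positive real numbers.  If the
functions $\sum_i c_{j,i}\exp(jh_{j,i})$ are uniformly bounded on $\Delta$,
then every $h_i$ is zero.
\end{lemma}

\begin{proof}
For each function $h$ occurring among the $h_i$, put
\[
R_{j,h}=\sum_{i:\,h_i=h}c_{j,i}\exp(j(h_{j,i}-h)).
\]
The subharmonic function $j^{-1}\log|R_{j,h}|$ is at most $o(1)$ uniformly
on $\Delta$, and its value at $0$ tends to $0$.  By the sub-mean value
inequality, it tends to $0$ in $L^1(\Delta)$.  After passing to a
subsequence, all these functions tend to $0$ almost everywhere.

Suppose some $h_i$ is nonzero.  Since $h_i(0)=0$, we have $\re h_i>0$ on a
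nonempty open set.  Distinct functions $h$ have nonconstant difference, so
their real parts are distinct almost everywhere.  Thus at almost every point
of this open set, one term of $\sum_h R_{j,h}\exp(jh)$ grows at a positive
exponential rate which exceeds the rates of all the other terms.  This
contradicts boundedness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $K$ be the shared set, so that $f(K)$ and $g(K)$ are infinite compact
subsets of $\C$.  For $j\ge1$, let $P_j$ be extremal of degree $ej$ for
$f(K)$, and let $Q_j$ be extremal of degree $dj$ for $g(K)$.  Put
$F_j=P_j\circ f$ and $G_j=Q_j\circ g$.  Let $c_{j,s}$ be the value of
$G_j/F_j$ at $s\in S$.  It is a positive multiple of the $j$th power of
$(g^d/f^e)(s)$.  By simultaneous Diophantine approximation, we may restrict
$j$ to an infinite set along which $\arg c_{j,s}\to0$ for every $s$.

Let $G_j^*(x)$ be the average of $G_j$ over the fiber of $f$ through $x$,
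counted with multiplicities.  Then $G_j^*$ is a polynomial in $f$ of degree
at most $ej$, and it is bounded by $1$ on $K$.  Writing
$\theta_s=d_s/d=e_s/e$, we see that $G_j^*/F_j$ takes the value
$\sum_s\theta_sc_{j,s}$ on $S$.  Extremality of $P_j$, and the same argument
with $f$ and $g$ interchanged, give
\[
\Bigl|\sum_s\theta_sc_{j,s}\Bigr|\le1\quad\text{and}\quad
\Bigl|\sum_s\theta_sc_{j,s}^{-1}\Bigr|\le1.
\]
Since the arguments tend to $0$, both $c_{j,s}$ and $c_{j,s}^{-1}$ are
bounded.  So we may assume that each $c_{j,s}$ converges to a positive real
number.

Now put
\[
u_j(z)=\frac1j\sum_{P_j(y)=0}\log(1-yz^M)\quad\text{and}\quad
v_j(z)=\frac1j\sum_{Q_j(y)=0}\log(1-yz^N),
\]
where roots are repeated according to multiplicity.  By
Lemma~\ref{extremal}, these functions are holomorphic and uniformly bounded
on a fixed disc about $0$.  Shrinking the disc and passing to a subsequence,
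we may assume that $u_j\to u$ and $v_j\to v$ uniformly.  With $\nu=Me=Nd$,
we have $(G_j/F_j)\circ\pi_s=c_{j,s}\exp(jh_{j,s})$, where
\[
h_{j,s}(z)=v_j(\phi_s(z))-u_j(z)-\nu\log\frac{\phi_s(z)}{\phi_s'(0)z}.
\]
By Lemma~\ref{fibers}, for any $s_0\in S$ we have
\[
\frac{G_j^*}{F_j}(\pi_{s_0}(z))=\sum_{s\in S}\ \sum_{\omega^M=1}
\frac{\theta_s}{M}\,c_{j,s}\exp(jh_{j,s}(\omega z)).
\]
Lemma~\ref{extremal} bounds the left side by $3$ on a fixed disc.  Hence
Lemma~\ref{cancel} shows that $h_{j,s}\to0$ for every $s$.

In other words, if $\Phi=z^{-\nu}\exp(u)$ and $\Psi=z^{-\nu}\exp(v)$, then
each $\Psi\circ\phi_s$ is a constant multiple of $\Phi$.  Moreover
$\Phi(\omega z)=\Phi(z)$ when $\omega^M=1$, and $\Psi(\eta z)=\Psi(z)$ when
$\eta^N=1$.  Thus every generator of $\Gamma$ multiplies $\Phi$ by a
constant.  In the local coordinate $\Phi^{-1/\nu}$, all elements of $\Gamma$
are therefore linear, so $\Gamma$ is abelian.
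\end{proof}


\section{Shared sets which accumulate at the poles}\label{sec-dense}

Throughout this section we assume that $f$ and $g$ are balanced and that
$\Gamma$ is not virtually abelian.  We will prove:

\begin{prop}\label{dense}
Every infinite shared set is dense in $X$, and every measurable shared set
is null or conull.
\end{prop}

We begin with the local structure of shared sets.  A \emph{sector} is a set
$\{0<|z|<r,\ \arg z\in I\}$ with $I$ a nonempty open interval.  Its
\emph{opening} is the length of $I$, and it is a sector \emph{about} each
$\theta\in I$.  The next lemma is a variant of results of Shcherbakov
\cite{Shcherbakov} and Nakai \cite{Nakai}, and its proof uses their
construction of limiting flows.  For the use of such flows to prove
ergodicity, see \cite{LR}.

\begin{lemma}\label{local}
There exist a punctured disc $\Delta^*$ about $0$ and finitely many
connected open sets $W_i$, each containing a sector, which cover $\Delta^*$
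up to a null set and have the following properties for every shared set $K$:
\begin{enumerate}
\item[(\thethm.1)] if $K$ is closed, then each $W_i$ is contained in or
disjoint from $\wt K$;
\item[(\thethm.2)] if $K$ is closed and nowhere dense, then
$\wt K\cap\Delta^*$ is a (possibly empty) one-dimensional real-analytic
submanifold;
\item[(\thethm.3)] if $K$ is measurable, then $\wt K$ is null or conull in
each $W_i$.
\end{enumerate}
The sets $\Delta^*$ and $W_i$ may be taken inside any given neighborhood
of\/ $0$.
\end{lemma}

\begin{proof}
Call a univalent function $w$ on a sector $V$ \emph{admissible} if, for each
compact $C\subset V$, there are positive numbers $\epsilon_k\to0$ and
holomorphic maps $\delta_k$ from a neighborhood of $C$ into $V$ such that
\[
w\circ\delta_k=w+\epsilon_k(1+o(1))\quad\text{uniformly on $C$},
\]
and such that $z\in\wt K\Leftrightarrow\delta_k(z)\in\wt K$ for all $z\in C$
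and all shared $K$.  Fix a direction $\theta$.  We first show that there are
admissible functions $w_1,w_2$ on a sector about $\theta$ for which
$w_1'/w_2'$ is either a nonreal constant or has the form $cz^j(1+o(1))$ as
$z\to0$, with $c\ne0$ and $j\in\Z_{>0}$.

Let $\Gamma_1$ be the group of elements of $\Gamma$ with multiplier $1$.  It
is nontrivial, since $\Gamma$ is not abelian.  Say that
$\alpha=z+az^{p+1}+\cdots$ has \emph{level} $p$ if $a\ne0$.  Given such an
$\alpha\in\Gamma_1$, put $\zeta(z)=-1/(paz^p)$.  Replacing $\alpha$ by its
inverse if necessary, we may assume that $\re\zeta\ge0$ in the direction
$\theta$.  For large $R$, let $\Pi$ be the component of
$\{|\arg(\zeta(z)-R)|<3\pi/4\}$ which contains the small points of argument
$\theta$.  We may assume $\Pi\subset\{|z|<r_\alpha\}$.  By the Leau--Fatou
theorem (see \cite[\S21]{IY} or \cite[\S10]{Milnor}), $\alpha$ maps $\Pi$
into itself, its iterates tend to $0$ there, and there is a univalent
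function $w$ on $\Pi$ with $w\circ\alpha=w+1$ and $w/\zeta\to1$ as $z\to0$.
By Cauchy's estimates, $w'(z)\sim1/(az^{p+1})$ as $z\to0$ in the part of
$\Pi$ where $|\arg\zeta|<2\pi/3$.  Let $V$ be a sector about $\theta$ in
this part.  The iterates $z_k=\alpha^k(z)$ satisfy $\zeta(z_k)\sim k$, so
$z_k\sim\xi k^{-1/p}$ uniformly on compact subsets of $V$, for some constant
$\xi\ne0$.

Now let $\beta=z+bz^{q+1}+\cdots\in\Gamma_1$ have level $q\ge p$.  On a
compact subset of $V$, and for large $k$, we have $|z_k|<r_\beta$ and
$\beta(z_k)\in\Pi$, and
\[
w(\beta(z_k))-k=w(z)+\frac ba\,\xi^{q-p}\,k^{1-q/p}(1+o(1)).
\]
If $q>p$, or if $q=p$ and $b/a$ is small enough in terms of the compact set,
then for large $k$ this number equals $w(\delta(z))$ for a unique
$\delta(z)\in V$.  Univalence of $w$ gives
$\alpha^k\circ\delta=\beta\circ\alpha^k$, so $\delta$ preserves membership
in every $\wt K$ by Lemma~\ref{fibers}.  In particular, if $q>p$ then a
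constant multiple of $w$ is admissible.

Suppose $\Gamma_1$ has elements of levels $p<q$.  Their commutator has level
$p+q$.  Applying the above to the levels $(p,q)$ and $(q,p+q)$ gives
admissible $w_1$ and $w_2$ with $w_1'/w_2'\sim cz^{q-p}$.  Suppose instead
that all nontrivial elements of $\Gamma_1$ have the same level $p$.  Then
the coefficient of $z^{p+1}$ embeds $\Gamma_1$ in the additive group $\C$.
Since $\Gamma$ is finitely generated and not virtually abelian, some
multiplier $\lambda$ has infinite order, and $|\lambda|=1$.  The image of
$\Gamma_1$ is preserved by multiplication by $\lambda^p$, so its closure
contains a circle and hence equals $\C$.  Thus we can choose $\beta$ so that
$b/a$ is arbitrarily close to any given small number, and then choose $k$
large.  It follows that $w_1=w$ and $w_2=iw$ are both admissible.

Next we use these functions.  Let $w$ be admissible and let $\tau$ be a
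small real number.  Near a given point of $V$, the
$\lfloor\tau/\epsilon_k\rfloor$th iterate of $\delta_k$ converges uniformly,
and hence together with its derivative, to the map $w\mapsto w+\tau$.  Thus
$\wt K$ is invariant under this local flow if $K$ is closed, and is
invariant up to null sets if $K$ is measurable.  The flows belonging to
$w_1$ and $w_2$ are transverse wherever $w_1'/w_2'$ is not real.  On a
connected open set where they are transverse, a set invariant under both is
empty or everything.  Likewise, a set invariant up to null sets has an
indicator function whose distributional gradient vanishes.  So
(\ref{local}.1) and (\ref{local}.3) hold on any such open set.

If $w_1'/w_2'$ is a nonreal constant, put $W=V$.  Otherwise write
$w_1'/w_2'=c\rho^j$ with $\rho(z)\sim z$.  After replacing $V$ by a smaller
convex sector about $\theta$, we have $\re\rho'>0$, so $\rho$ is univalent.
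By Rouch\'e's theorem, $\rho(V)$ contains a sector about $\theta$.  Let $W$
be its preimage, which again contains a sector about $\theta$.  The flows
are transverse on $W$ except along the preimages of finitely many rays.
These are disjoint analytic arcs, and they cut $W$ into finitely many
connected pieces, each containing a sector.  If $K$ is closed and nowhere
dense, then $\wt K\cap W$ lies in the union of these arcs.  It is open in
this union, since it contains a piece of a flow line on both sides of each
of its points.

Finally, since the circle of directions is compact, finitely many of the
sets $W$ cover a punctured disc $\Delta^*$.  We take their pieces as the
$W_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
If $T$ is an infinite closed shared set, then $T\setminus S$ is not compact,
by Proposition~\ref{bounded}.  Hence $T$ contains $S$, and $\wt T$ meets
$\Delta^*$.

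Suppose the first assertion is false.  Taking the closure, we obtain an
infinite closed shared set $K\ne X$.  The previous paragraph applies to $K$
and to the closure of $X\setminus K$.  Thus $K\supseteq S$, and by
(\ref{local}.1) some $W_i$, say $W_1$, is disjoint from $\wt K$.  Fix
$s_0\in S$, and let $\Omega_0$ be the component of $X\setminus K$ containing
$\pi_{s_0}(W_1)$.  Let $\Omega$ be the union of all components of
$X\setminus K$ which can be joined to $\Omega_0$ by a chain of components in
which consecutive members have the same image under $f$ or under $g$.  By
properness, $f$ maps each component of $X\setminus K$ onto a component of
$\Line\setminus f(K)$, and similarly for $g$.  Hence $\Omega$ is shared.

We claim that $\Omega$ has finitely many components.  Pick $\vartheta>0$
smaller than the opening of some sector in $W_1$.  Call a component of
$X\setminus K$ \emph{wide} if it contains $\pi_s(V)$ for some $s\in S$ and
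some sector $V$ of opening greater than $\vartheta$.  There are at most
$2\pi|S|/\vartheta$ wide components.  Take $V$ of small radius.  By
Lemma~\ref{fibers}, a component with the same image under $f$ or $g$ as this
wide component contains $\pi_{s'}(\gamma(V))$, for some $s'$ and some
generator $\gamma$ of $\Gamma$.  Since $\gamma$ is conformal at $0$, that
component is wide as well.  The claim follows.

We now construct a harmonic function on $\Omega$ which is constant on the
fibers of both $f$ and $g$.  Let $\kappa$ be the common value of the
$|\phi_s'(0)|$, and put
\[
X_R=\{|f|<R^M\}\quad\text{and}\quad Y_R=\{|g|<(R/\kappa)^N\}.
\]
Since $\kappa/|\phi_s(z)|=1/|z|+O(1)$, there is a constant $C>0$ such that
$X_{R-C}\subseteq Y_R\subseteq X_{R+C}$ for all large $R$.  Let $p_R$ be the
infimum of the nonnegative continuous superharmonic functions $v$ on
$\Omega$ with $v\ge1$ on $\Omega\setminus X_R$.  By Perron's method, $p_R$
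is harmonic on $\Omega\cap X_R$.  If $v$ is one of these functions, then so
is
\[
x\mapsto\min\{v(x'):f(x')=f(x)\}.
\]
Indeed, this function is continuous, and it is superharmonic away from a
finite set, hence everywhere.  Therefore $p_R$ is constant on the fibers of
$f$.  Define $q_R$ in the same way using $Y_R$.  Then $q_R$ is constant on
the fibers of $g$, and
\[
p_{R+C}\le q_R\le p_{R-C}.
\]

Choose a sector $\{0<|z|<r_0,\ |\arg z-\theta|<\vartheta/2\}$ in $W_1$, and
a point $z_0$ in it.  Put $a=\pi/\vartheta$.  The minimum principle, applied
on the part of the sector where $|z|>1/R$, shows that each function $v$
above satisfies
\[
v(\pi_{s_0}(z))\ge
R^{-a}\bigl(|z|^{-a}-r_0^{-2a}|z|^a\bigr)\cos\bigl(a(\arg z-\theta)\bigr)
\]
there.  Choose one point $x_i$ in each component of $\Omega$, one of these
points being $\pi_{s_0}(z_0)$, and put $\sigma(R)=\sum_ip_R(x_i)$.  Then
$\sigma$ is nonincreasing, and for large $R$ it is bounded below by a
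positive multiple of $R^{-a}$.  Since $\sigma$ does not decay exponentially,
there is a sequence $R\to\infty$ along which
$\sigma(R+C)/\sigma(R-C)\to1$.

The sets $X_R$ exhaust $X\setminus S$, which contains $\Omega$.  So by
Harnack's theorem we may pass to a subsequence along which the quotients of
$p_{R+C}$, $q_R$ and $p_{R-C}$ by $\sigma(R-C)$ converge, locally uniformly
on $\Omega$, to harmonic functions $u^-\le u\le u^+$.  We have
$\sum_iu^-(x_i)=\sum_iu^+(x_i)=1$.  Thus the nonnegative harmonic function
$u^+-u^-$ vanishes at a point of each component, and so $u^-=u=u^+$.  Hence
$u$ is nonnegative, is not identically zero, and is constant on the fibers
of both $f$ and $g$.

For each real $c$, the open set $\{x\in\Omega:u(x)>c\}$ is shared.  Applying
(\ref{local}.1) to the complements of these sets shows that $u$ is constant
on $\pi_{s_0}(W_1)$, and hence on $\Omega_0$.  By the definition of
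$\Omega$, it follows that $u$ is a positive constant on all of $\Omega$.

To obtain a contradiction, consider the closed nowhere dense shared set
$\partial\Omega$.  It is infinite, since otherwise
$X\setminus\partial\Omega$ would be connected and hence equal to $\Omega$,
making $K$ finite.  By the first paragraph of the proof and (\ref{local}.2),
there is a holomorphic coordinate $y$, defined near a closed disc
$\{|y|\le1\}\subset X\setminus S$, in which $\partial\Omega$ is the real
axis.  We may assume that the upper half-disc lies in $\Omega$.  Let $v$ be
the harmonic measure of the semicircle in this half-disc, extended by $1$ to
the rest of $\Omega$.  Then $p_R\le v$ for large $R$, so $p_R$ tends to $0$
along the open diameter.  The Poisson formula for the odd reflection of
$p_R$ now gives
\[
p_R(i\tau)\le C_0\,\tau\,p_R(i/2)\qquad(0<\tau<1/2),
\]
with an absolute constant $C_0$.  This inequality passes to the limit $u$,
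which therefore is not a positive constant.  This proves the first assertion.

Finally, let $K$ be shared and measurable.  By (\ref{local}.3), after
replacing $K$ by its complement if necessary, we may assume that $K$ is
conull in some nonempty open set.  Let $K^\circ$ be the largest open set in
which $K$ is conull.  The maps $f$ and $g$ are open, and images and
preimages of null sets under them are null, so $K^\circ$ is shared.  Its
complement is not dense, and hence is finite.  Thus $K$ is conull.
\end{proof}


\section{Proofs of main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{main}}
Suppose (c) holds.  In the three cases, let $L$ be respectively a disc, a
small uniform neighborhood of the discrete ring generated by the roots of
unity of orders $k$ and $\ell$, and the annulus $1/2<|z|<2$.  Then $L$ is
$\Lambda$-invariant, so $t^{-1}(L)$ is shared, and it satisfies both (a)
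and (b).

Conversely, suppose (a) or (b) holds.  By Proposition~\ref{dense}, $\Gamma$
is virtually abelian, so Proposition~\ref{algebraic} provides $A,B,t$ and
describes the shared sets.  It remains to verify the conditions on $\lambda$
and on $k,\ell$.

In case (\ref{algebraic}.3), the function $(B\circ g)/(A\circ f)$ equals
$\lambda$ at the poles of $t$ and $1/\lambda$ at the zeros of $t$.  Since
$f$ and $g$ are balanced, its absolute value is constant on $S$, so
$|\lambda|=1$.

In case (\ref{algebraic}.2), the translations in $\Lambda$ form a nonzero
subgroup of $\C$ which is preserved by a rotation of order $\lcm(k,\ell)$.
If this order is not $2$, $3$, $4$ or $6$, then the subgroup is not
discrete.  Its closure then contains a line and the rotates of this line, so
it equals $\C$.  Thus every $\Lambda$-invariant set which meets $\C$ is
dense, and every measurable one is null or conull.  This contradicts both
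(a) and (b).  The proof is complete.

\subsection{Proof of Theorem~\ref{compact}}
If (\ref{main}.1) or (\ref{main}.3) holds, then the preimage of the unit
circle under $t$ is an infinite compact shared set disjoint from $S$.
Conversely, suppose there is such a set $K$.  Then $\Gamma$ is abelian by
Proposition~\ref{bounded}, so Proposition~\ref{algebraic} applies.  The set
$t(K)$ is nonempty, bounded and $\Lambda$-invariant, and in case
(\ref{algebraic}.3) it lies in $\C^*$.  This excludes (\ref{algebraic}.2),
where $\Lambda$ contains a nontrivial translation.  It also forces
$|\lambda|=1$ in (\ref{algebraic}.3), where $\Lambda$ contains
$\lambda^{2}z$.

\subsection{Proofs of Theorem~\ref{poly} and Corollary~\ref{equal}}
We use the following classical results \cite{Engstrom,Ritt}; see also
\cite[Chap.~1]{Schinzel}.

\begin{prop}[Engstrom, Ritt]\label{ER}
Let $P,Q,U,V$ be nonconstant polynomials with $P\circ U=Q\circ V$.
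\begin{enumerate}
\item[(\thethm.1)] If\/ $\deg P=\deg Q$, then $P=Q\circ\mu$ for some linear
$\mu$.
\item[(\thethm.2)] If\/ $\C(U,V)=\C(z)$, then $\deg U$ and $\deg V$ are
coprime, and $P=T\circ P_1$ and $Q=T\circ Q_1$ for polynomials with
$P_1\circ U=Q_1\circ V$ and $\deg P_1=\deg V$.
\item[(\thethm.3)] If in addition $U$ and $V$ are nonlinear, then, after
possibly interchanging the two sides, there are linear
$\mu_0,\mu_1,\mu_2,\mu_3$ such that
\[
(\mu_0\circ P_1\circ\mu_1^{-1},\ \mu_1\circ U\circ\mu_3,\
\mu_0\circ Q_1\circ\mu_2^{-1},\ \mu_2\circ V\circ\mu_3)
\]
is either $(z^n,\,z^rp(z^n),\,z^rp(z)^n,\,z^n)$ with $r\ge1$ coprime to $n$,
or $(D_n,D_m,D_m,D_n)$ with $m,n\ge3$ coprime.
\end{enumerate}
\end{prop}

Here the Dickson quadruples with $m=2$ or $n=2$ have been absorbed into the
first family.

The pairs (\ref{poly}.1) and (\ref{poly}.2) satisfy (\ref{main}.1).  The
pair (\ref{poly}.3) satisfies (\ref{main}.2) with $t=z^rp(z^n)-1$ and
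$\ell=n$.  The pair (\ref{poly}.4) satisfies (\ref{main}.2) with
$t=-D_m(z)^2/2$, since
\[
t^3=-f_0^2/8\quad\text{and}\quad(t+1)^2=(D_m(g_0)+2)/4.
\]
So all the listed polynomials share an infinite set which is not dense.

Conversely, suppose $f$ and $g$ share such a set.  The proof of
Theorem~\ref{main} gives a function $t$ as in Proposition~\ref{algebraic}
which satisfies one of (\ref{main}.1)--(\ref{main}.3).  The last of these
requires at least two poles, so it does not occur, and $t$ is a polynomial.
By L\"uroth's theorem, a subfield of $\C(z)$ which contains $\C$ and a
nonconstant polynomial is generated by a polynomial.  Write
$\C(f,g)=\C(h)$ with $h\in\C[z]$.  Then $f$, $g$ and $t$ are polynomials in
$h$, so we may assume $\C(f,g)=\C(z)$.  If (\ref{main}.1) holds, then
Proposition~\ref{ER} gives (\ref{poly}.1) or (\ref{poly}.2), with $n=1$ if
$f$ or $g$ is linear.

From now on assume (\ref{main}.2).  This condition is preserved if we
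interchange $f$ and $g$ and replace $t$ by $-1-t$.  Write $\C(f,t)=\C(U)$
and $\C(g,t)=\C(V)$ with $U,V\in\C[z]$, and write $t=P\circ U=Q\circ V$.
Let $\rho_1$ and $\rho_2$ be rotations of order $k$ about $0$ and of order
$\ell$ about $-1$.  By (\ref{algebraic}.2), the extension $\C(U)/\C(f)$ is
cyclic of degree $k$, with a generator sending $t$ to $\rho_1(t)$.  This
generator fixes the pole of $U$, so after translating $U$ it sends $U$ to
$\omega U$, where $\omega$ has order $k$.  Hence $f$ is linear in $U^k$ and
$P(\omega z)=\rho_1\circ P(z)$, so that $P\in z^r\C[z^k]$ for some $r$
coprime to $k$.  In the same way, we may assume that $g$ is linear in
$V^\ell$ and that $Q+1\in z^{r'}\C[z^\ell]$ with $r'$ coprime to $\ell$.
In particular, $\rho_1$ permutes the critical values of $P$ and $\rho_2$
permutes those of $Q$, in each case preserving the ramification above them.

Since $\C(U,V)=\C(z)$, we can write $P=T\circ P_1$ and $Q=T\circ Q_1$ as in
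(\ref{ER}.2).  Applying (\ref{ER}.1) to
$(\rho_1\circ T)\circ P_1=T\circ P_1(\omega z)$ shows that $\rho_1$ permutes
the finite critical values of $T$, and likewise for $\rho_2$.  No nonempty
finite subset of $\C$ is preserved by both rotations, so $T$ is linear.
Thus $\deg P=\deg V$ and $\deg Q=\deg U$.

If $V$ is linear, we may assume $V=z$.  Then $P$ is linear, so $U$ is a
constant multiple of $t=Q(z)$, and we have (\ref{poly}.3).  The case that
$U$ is linear is symmetric.

Now suppose $U$ and $V$ are nonlinear, so that (\ref{ER}.3) applies.  In the
Dickson case, $P$ and $Q$ would have the same two finite critical values,
and these would be permuted by both rotations, which is impossible.  By
symmetry we may therefore assume that $\mu_0\circ P$ and $\mu_0\circ Q$ are
$z^n$ and $z^rp(z)^n$, up to linear changes of their variables, where
$\mu_0$ is linear and $n\ge2$.  The unique finite critical value of $P$ is
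fixed by $\rho_1$, so $\mu_0(0)=0$.

Put $m=\deg Q$.  The set $Q^{-1}(0)$ has at most $1+(m-r)/n\le1+(m-1)/n$
points, so it contains at least $(m-1)(1-1/n)$ roots of $Q'$, counted with
multiplicity.  The same holds for each of the $\ell$ points in the
$\rho_2$-orbit of $0$.  Hence $\ell(1-1/n)\le1$, so $n=\ell=2$ and equality
holds throughout.  Thus $m$ is odd, and the odd polynomial $R=Q+1$ has
critical values $\pm1$, above each of which lie one simple point and
$(m-1)/2$ double points.  Rescale $V$ so that the simple point above $1$ is
$2$.  Then
\[
(z^2-4)R'(z)^2=m^2(R(z)^2-1)\quad\text{and}\quad R(2)=1,
\]
and substituting $z=2\cos x$ shows that $R=D_m/2$.

Since $P$ has degree $2$ and $P(\omega z)=\rho_1\circ P(z)$, the integer $k$
is odd and $P$ is a monomial.  The condition on $\lcm(k,2)$ now forces
$k=3$.  Also $2t=D_m(V)-2$ is a constant times $U^2$, and it is $V-2$ times
a square.  Hence $V=2-Z^2=-D_2(Z)$ for some $Z\in\C[z]$, and
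$2t=-D_m(Z)^2$.  So $U$ is a constant multiple of $D_m(Z)$.  Thus $f$ is
linear in $D_m(Z)^3$, and $g$ is linear in $D_2(Z)^2=D_4(Z)+2$.  This is
(\ref{poly}.4), and Theorem~\ref{poly} is proved.

For Corollary~\ref{equal}, suppose $\deg f_0=\deg g_0$.  In (\ref{poly}.1)
and (\ref{poly}.2) the degrees are coprime, so both equal $1$.  Case
(\ref{poly}.4) cannot occur.  In (\ref{poly}.3) we have $k(r+n\deg p)=n$, so
$p$ is constant and $n=kr$.  Since $\gcd(r,n)=1$, it follows that $r=1$ and
$n=k$.  Rescaling $h$ gives the stated form.

\subsection{Proof of Corollary~\ref{laurent}}
By \cite[Thm.~5.6]{Zieve}, nonconstant Laurent polynomials $f,g$ satisfy
$A\circ f=B\circ g$ for some nonconstant $A,B\in\C[z]$ only if they have one
of the forms in the corollary, with $\lambda$ a root of unity in
(\ref{laurent}.3).  Conversely, as verified there, each listed pair other
than (\ref{laurent}.3) satisfies such an equation.  The pair
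(\ref{laurent}.3) shares the unit circle.  By Theorem~\ref{compact}, it
remains to show that (\ref{main}.3) implies (\ref{laurent}.3).

In (\ref{main}.3) the function $t$ has no zeros or poles in $\C^*$.  After
inverting $t$ and $\lambda$ if necessary, we have $t=(\alpha z)^a$ and
$\lambda t=(\beta z)^a$, with $a>0$ and $|\alpha|=|\beta|$.  By
\cite[Lemma~3.1]{Zieve}, every right composition factor of $z^a+z^{-a}$ is a
degree-one function of either $z^m$ or $(\omega z)^m+(\omega z)^{-m}$, where
$m\mid a$ and $\omega^{2a}=1$.  Since $f$ has poles at both $0$ and
$\infty$, it is therefore a linear polynomial in
$(\omega\alpha z)^m+(\omega\alpha z)^{-m}$.  The analogous statement holds
for $g$ and $\beta$, and taking $h=\omega\alpha z$ gives (\ref{laurent}.3).

\subsection{The hypotheses on the poles}\label{sec-examples}
The functions
\[
f=z-\frac1z-\frac1{z-1}\quad\text{and}\quad g=z-\frac2z-\frac3{z-1}
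\]
have the same polar divisor, and they share the upper half-plane.  Here
$|g/f|$ takes three different values at the poles, whereas each of
(\ref{main}.1)--(\ref{main}.3) allows at most two.  So Theorem~\ref{main}
does not extend to all pairs with proportional poles.

Next let $f=z^2+c/z$ and $g=z+1/z$, with $c$ large.  The equation
$f(1/(cv))=f(cu)$ reads
\[
v+c^{-4}v^{-2}=u^2+c^{-2}u^{-1}.
\]
On $|u|>1/2$ it has a holomorphic solution $v=\psi(u)$ which is uniformly
close to $u^2$.  Let $W\subset\Line$ be the open set of points whose
iterates under $\psi$ are all defined and tend to $\infty$.  It contains
$\{|u|\ge1.1\}$ and lies in $\{|u|>0.9\}$.  By Rouch\'e's theorem, $\psi$
maps $W$ onto itself with degree $2$.  Thus for $v\in W$, the fiber of $f$
through $1/(cv)$ consists of this point and the points $cu$ with
$\psi(u)=v$.  It follows that $cW\cup(cW)^{-1}$ is a union of fibers of $f$,
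and plainly it is a union of fibers of $g$.  Its complement is a compact
shared subset of $\C^*$ which contains the unit circle.  Each of
(\ref{main}.1)--(\ref{main}.3) forces proportional poles, so none of them
holds.  Hence in Theorem~\ref{compact} it is not enough to assume that $f$
and $g$ have the same set of poles.


\begin{thebibliography}{99}

\bibitem{Bellaiche} J.~Bella\"iche, \emph{On self-correspondences on curves},
arXiv:2004.09689.

\bibitem{D1} T.-C.~Dinh, \emph{Ensembles d'unicit\'e pour les polyn\^omes},
Ergodic Theory Dynam. Systems \textbf{22} (2002), 171--186.

\bibitem{D2} T.-C.~Dinh, \emph{Distribution des pr\'eimages et des points
p\'eriodiques d'une correspondance polynomiale}, Bull. Soc. Math. France
\textbf{133} (2005), 363--394.

\bibitem{Engstrom} H.~T.~Engstrom, \emph{Polynomial substitutions},
Amer. J. Math. \textbf{63} (1941), 249--255.

\bibitem{IY} Yu.~Ilyashenko and S.~Yakovenko, \emph{Lectures on Analytic
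Differential Equations}, Amer. Math. Soc., Providence, 2008.

\bibitem{Krishnamoorthy} R.~Krishnamoorthy, \emph{Correspondences without a
core}, arXiv:1704.00335.

\bibitem{LR} F.~Loray and J.~C.~Rebelo, \emph{Minimal, rigid foliations by
curves on $\mathbb{CP}^n$}, J. Eur. Math. Soc. \textbf{5} (2003), 147--201.

\bibitem{Lysenko} S.~Lysenko, \emph{On the functional equation
$f(p(z))=g(q(z))$, where $p,q$ are ``generalized'' polynomials and $f,g$ are
meromorphic functions}, arXiv:math/9606217.

\bibitem{Milnor} J.~Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton Univ. Press, Princeton, 2006.

\bibitem{Nakai} I.~Nakai, \emph{Separatrices for non solvable dynamics on
$\C,0$}, Ann. Inst. Fourier \textbf{44} (1994), 569--599.

\bibitem{OPZ} I.~V.~Ostrovskii, F.~B.~Pakovitch and M.~G.~Zaidenberg,
\emph{A remark on complex polynomials of least deviation}, Internat. Math.
Res. Notices (1996), no.~14, 699--703.

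\bibitem{P96} F.~Pakovich, \emph{Sur un probl\`eme d'unicit\'e pour les
fonctions m\'eromorphes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{323}
(1996), 745--748.

\bibitem{P08} F.~Pakovich, \emph{On polynomials sharing preimages of compact
sets, and related questions}, Geom. Funct. Anal. \textbf{18} (2008),
163--183.

\bibitem{P09} F.~Pakovich, \emph{Prime and composite Laurent polynomials},
Bull. Sci. Math. \textbf{133} (2009), 693--732.

\bibitem{P25a} F.~Pakovich, \emph{Rational functions sharing preimages and
height functions}, arXiv:2503.14413.

\bibitem{P25c} F.~Pakovich, \emph{On dessins d'enfants with equal supports},
arXiv:2505.12420.

\bibitem{P25b} F.~Pakovich, \emph{Holomorphic maps sharing preimages over
finitely generated fields}, arXiv:2511.08506.

\bibitem{Ritt} J.~F.~Ritt, \emph{Prime and composite polynomials}, Trans.
Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{Schinzel} A.~Schinzel, \emph{Polynomials with Special Regard to
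Reducibility}, Cambridge Univ. Press, Cambridge, 2000.

\bibitem{Shcherbakov} A.~A.~Shcherbakov, \emph{On the density of an orbit of
a pseudogroup of conformal mappings and a generalization of the
Hudai-Verenov theorem}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982),
no.~4, 10--15.

\bibitem{Trofimov} V.~I.~Trofimov, \emph{Graphs with polynomial growth},
Math. USSR-Sb. \textbf{51} (1985), 405--417.

\bibitem{Yang} C.~C.~Yang, \emph{Open problem}, in: Complex Analysis (Proc.
S.U.N.Y. Conf., Brockport, 1976), Dekker, New York, 1978.

\bibitem{Zieve} M.~E.~Zieve, \emph{Decompositions of Laurent polynomials},
arXiv preprint, October 2007.

\end{thebibliography}

\end{document}
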